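\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\jj}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sigp}{\sigma_{\mathrm{p}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On embedded eigenvalues of the linearized Dirac equation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
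\maketitle

\begin{abstract}
We give a short proof of the theorem of Boussa\"id and Comech that, in every dimension, the linearization of the nonlinear Dirac equation has no embedded eigenvalues beyond the embedded thresholds. The proof uses one identity in polar coordinates and an induction on the rate of decay. It doubles the admissible constant for potentials of Coulomb size, reaching the value which is optimal on the line. We also give brief proofs of the accompanying results on bifurcations between the embedded thresholds and in the nonrelativistic limit. Explicit examples show that two of the original statements need correction. In particular, for general hermitian potentials, unstable eigenvalues can be born beyond the embedded thresholds.
\end{abstract}

\section{Introduction}

This note concerns the eigenvalues which govern the spectral stability of solitary waves $\phi_\omega(x)e^{-\jj\omega t}$ in the Soler model \cite{Sol70},
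\[
\jj\p_t\psi=D_m\psi-f(\psi^*\beta\psi)\beta\psi,
\qquad D_m=-\jj\bm\alpha\cdot\bm\nabla+m\beta,
\qquad x\in\R^n,\quad m>0;
\]
see \cite{BC19} for background. After the real and imaginary parts of a perturbation are separated, the linearized evolution is generated by $JL$, where
\begin{equation}\label{jl}
L=D_m-\omega+V(x),\qquad \omega\in[-m,m],
\qquad J^*=-J,\quad J^2=-1,\quad [J,D_m]=0.
\end{equation}
Here $J$ is a constant matrix and $V$ is a matrix potential. For decaying $V$, the essential spectrum of $JL$ is the part of $\jj\R$ where $\abs\lambda\ge m-\abs\omega$. The points $\pm\jj(m+\abs\omega)$ are called the embedded thresholds.

Boussa\"id and Comech \cite{BC16} studied general operators of the form \eqref{jl}. Their principal theorem excludes purely imaginary eigenvalues beyond the embedded thresholds. It is accompanied by two results on limits of eigenvalues as $\omega$ varies. Their proof extends to all dimensions the Carleman estimates of Berthier and Georgescu \cite{BG87}. The estimates are derived by a commutator calculation for a four-parameter class of weights, and are then carried over to functions without compact support by four successive approximations.

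We show that much less is needed. In polar coordinates the spectral parameter and the weight combine into one matrix $Q$, which behaves like a complex number. Testing the equation against a radial multiplier built from $Q$ removes the angular derivatives exactly (Lemma~\ref{lem-identity}). We use this identity only for compactly supported functions and for weights of almost constant slope. It raises the exponential rate of decay of an eigenfunction by a fixed amount, so by induction the eigenfunction has compact support. The argument takes about two pages. For locally bounded potentials it uses no outside result. For potentials which are only in $L^n_\loc$, the final step is a known unique continuation theorem, whose proof we include.

The ingredients have precedents. Our multiplier is a reduced form of the one in \cite[Lemma 4]{BG87}. Weighted virial identities in polar coordinates were used for Dirac operators by Vogelsang \cite{Vog87} and by Kalf, \=Okaji and Yamada \cite{KOY03}. Raising the rate of decay in small steps is an idea of Froese and Herbst \cite{FH82}. Among more recent works, \cite{CFK20,HK24} treat magnetic Dirac operators through the Pauli operator, \cite{Cas18} proves radial Carleman estimates at zero mass and energy, and \cite{KLY22} finds sharp Coulomb bounds for one-dimensional Dirac operators in canonical form.

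Two statements of \cite{BC16} are false as printed, and we prove them in corrected form.\footnote{All references to \cite{BC16} follow the text and numbering of the arXiv version dated May 21, 2016.}
\begin{enumerate}
\item
The hypothesis of \cite[Theorem 2.10]{BC16}, on embedded eigenvalues, contains a parameter $\tau\ge1$, whereas the Carleman estimate invoked in its proof requires all $\tau\ge0$. With $\tau\ge1$ the statement fails near the thresholds. We prove it under a hypothesis weaker than the one used in that proof; see Remark~\ref{rem-compare}.
\item
According to \cite[Theorem 2.15]{BC16}, eigenvalues with nonzero real part can be born only from eigenvalues or thresholds. This is true between the embedded thresholds and false beyond them (Theorems~\ref{thm-b} and~\ref{thm-counter}). Our counterexample does not come from a solitary wave. We do not decide whether such bifurcations occur in the Soler model itself.
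\end{enumerate}

Section~\ref{sect-results} contains the statements. The Carleman estimate is obtained in Section~\ref{sect-carleman} and the main theorem in Section~\ref{sect-absence}. Sections~\ref{sect-b} and~\ref{sect-vb} deal with bifurcations, and Appendix~\ref{sect-ucp} with unique continuation.

\subsection{Notations}

Throughout, $n\ge1$, and $\alpha^1,\dots,\alpha^n,\beta$ are pairwise anticommuting hermitian $N\times N$ matrices with square $1$. We write $D_0=-\jj\bm\alpha\cdot\bm\nabla$, $r=\abs x$, $\langle r\rangle=(1+r^2)^{1/2}$ and $\varOmega_R=\{\abs x>R\}$. The norm and the scalar product of $L^2(\R^n,\C^N)$ are $\norm\cdot$ and $\langle\cdot,\cdot\rangle$, and $\norm u_{L^2_s}=\norm{\langle r\rangle^su}$. The subscript ``comp'' means compact support. For a matrix, $\abs\cdot$ is the operator norm. As in \cite{BC16}, eigenfunctions are taken in $H^1(\R^n,\C^N)$, and $\sigp$ is the set of eigenvalues.

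The orthogonal projections $\Pi^\pm=\frac12(1\mp\jj J)$ commute with $D_m$. With $\zeta^\pm=\Pi^\pm\zeta$, the equation $JL\zeta=\lambda\zeta$ is equivalent to
\begin{equation}\label{split}
(D_m-z^\pm)\zeta^\pm=-\Pi^\pm V\zeta,
\qquad z^\pm=\omega\mp\jj\lambda.
\end{equation}

\section{Main results}\label{sect-results}

\subsection{Absence of embedded eigenstates}

Given $m<\Lambda_-\le\Lambda_+$ and $\tau\ge0$, put
\begin{equation}\label{norms}
k=\sqrt{\Lambda_-^2-m^2},\qquad
\mu_\tau(r)=\sqrt{4\Lambda_+^2r^2+\tau r},\qquad
\norm v_\tau=\max\big\{\norm{\bm\nabla v},\ \sqrt{k^2+\tau^2}\,\norm v\big\}.
\end{equation}
The condition on the potential at infinity is that, for some $\theta\in(0,1)$ and $R>0$,
\begin{equation}\label{small}
\norm{\mu_\tau Vv}\le\theta\norm v_\tau,
\qquad\forall\tau\ge0,\quad\forall v\in H^1_\comp(\varOmega_R,\C^N).
\end{equation}

\begin{theorem}\label{thm-main}
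Let $\omega\in[-m,m]$, $\lambda\in\R$, and let $V\in L^n_\loc(\R^n,\End(\C^N))$, not necessarily hermitian.
\begin{enumerate}
\item
If $\abs{\lambda+\omega}>m$ and \eqref{small} holds with $\Lambda_\pm=\abs{\lambda+\omega}$, then $\lambda\notin\sigp(L)$.
\item
If $\abs\lambda>m+\abs\omega$ and \eqref{small} holds with $\Lambda_\pm=\abs\lambda\pm\abs\omega$, then $\pm\jj\lambda\notin\sigp(JL)$.
\end{enumerate}
\end{theorem}

In \cite{BC16} the role of \eqref{small} is played by the following inequality, with $\kappa\le1$:
\begin{equation}\label{small-bc}
\norm{(n+16\Lambda_+^2r^2+8r\tau)^{1/2}Vv}^2
\le\kappa^2\big(\norm{\bm\nabla v}^2+(k^2+\tau^2)\norm v^2\big),
\qquad\forall v\in H^1_0(\varOmega_R,\C^N).
\end{equation}

\begin{lemma}\label{lem-suff}
Each of the following implies \eqref{small}:
\begin{enumerate}
\item
the inequality \eqref{small-bc} holds for all $\tau\ge\tau_0$, where $0\le\tau_0<\sqrt2\,k$;
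\item
$\abs{V(x)}\le c/\abs x$ for large $\abs x$, where $c<k/(2\Lambda_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, \eqref{small-bc} at the value $\max(\tau,\tau_0)$ gives $4\norm{\mu_\tau Vv}^2\le(2+\tau_0^2/k^2)\norm v_\tau^2$. In the second case, on $\varOmega_R$ we have
\[
\mu_\tau^2\abs V^2\le\Big(\frac{4\Lambda_+^2c^2}{k^2}+\frac{c^2}{2kR}\Big)(k^2+\tau^2),
\]
and the first factor on the right is less than $1$ for large $R$.
\end{proof}

\begin{remark}\label{rem-compare}
The proof of \cite[Theorem 2.10]{BC16} rests on \cite[Theorems 2.7\,(2) and 3.1\,(2)]{BC16}, whose hypotheses include \eqref{small-bc} for all $\tau\ge0$. This is the case $\tau_0=0$ of the lemma. The printed range $\tau\ge1$ is also covered when $k^2>1/2$; for small $k$ it is insufficient. In addition, the weight in \cite[Theorem 2.10\,(1)]{BC16} is printed with $\lambda^2$ where $(\lambda+\omega)^2$ is needed. Remark~\ref{rem-false} shows that neither correction can be omitted. The pointwise condition in \cite[Lemma 2.9]{BC16} is $c<k/(4\Lambda_+)$.
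\end{remark}

If $f\in C^1(\R)$, $f(0)=0$ and $\phi_\omega$ is bounded, the potential of the linearization satisfies $\abs V\le C\abs{\phi_\omega}^2$. Hence, as soon as $\phi_\omega=o(\abs x^{-1/2})$, there are no eigenvalues on $\jj\R$ beyond the embedded thresholds.

\subsection{Bifurcations of eigenvalues from the essential spectrum}

Now let $L(\omega)=D_m-\omega+V(\omega)$, with $V(\omega)\in L^\infty(\R^n,\End(\C^N))$.

\begin{theorem}\label{thm-b}
Let $V(\omega)$ be hermitian, let $\omega_j\to\omega_0$ in $[-m,m]$, and suppose that for some $s>1/2$
\begin{equation}\label{v-conv}
\langle r\rangle^{2s}V(\omega_0)\in L^\infty,\qquad
\norm{\langle r\rangle^{2s}(V(\omega_j)-V(\omega_0))}_{L^\infty}\to0.
\end{equation}
Let $\lambda_j\in\sigp(JL(\omega_j))\setminus\jj\R$ converge to $\lambda_0\in\jj\R$.
\begin{enumerate}
\item
If $\abs{\lambda_0}<m+\abs{\omega_0}$, with $\lambda_0\ne0$ in the case $\abs{\omega_0}=m$, then $\lambda_0\in\sigp(JL(\omega_0))$.
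\item
If $\abs{\lambda_0}>m+\abs{\omega_0}$, then $\lambda_0$ is a spectral singularity: for at least one of the two one-sided limits, there is a nonzero $\zeta\in L^2_{-s}$ with
\[
\zeta=-\lim_{t\to\pm0}\big(D_m-\omega_0+(\lambda_0+t)J\big)^{-1}V(\omega_0)\zeta.
\]
\end{enumerate}
\end{theorem}

In the second case, \cite[Theorem 2.15]{BC16} asserts that $\lambda_0$ is again an eigenvalue. By Theorem~\ref{thm-main}, this would mean that the case never occurs. It does occur.

\begin{theorem}\label{thm-counter}
Let $n=1$, $N=4$, $\omega_0\in[-m,m]$ and $\Lambda>m+\abs{\omega_0}$. There are matrices $\alpha^1,\beta,J$ as above and a hermitian potential $V(x,\omega)$, jointly continuous and vanishing for $\abs x\ge1$, such that
\[
\jj\Lambda+\abs{\omega-\omega_0}\in\sigp(JL(\omega))
\quad\text{for all $\omega\ne\omega_0$ near $\omega_0$},
\qquad
\jj\Lambda\notin\sigp(JL(\omega_0)).
\]
\end{theorem}

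The last result is \cite[Theorem 2.19]{BC16}, which needs no change.

\begin{theorem}\label{thm-vb}
Let $\omega_j\to\pm m$ and $\norm{\langle r\rangle^{2s}V(\omega_j)}_{L^\infty}\to0$ for some $s>1/2$. Then a sequence $\lambda_j\in\sigp(JL(\omega_j))$ has no accumulation points in $\C\cup\{\infty\}$ other than $0$ and $\pm2m\jj$.
\end{theorem}

\section{The Carleman estimate}\label{sect-carleman}

In this section $z\in\R$, $\abs z>m$, and we use \eqref{norms} with $\Lambda_\pm=\abs z$. Thus $k^2=z^2-m^2$. We call a smooth real function $\varphi(r)$ a \emph{$(\tau,\delta)$-weight} if
\[
\tau\le\varphi'\le\tau+\delta,\qquad r\abs{\varphi''}\le\delta.
\]

\begin{theorem}\label{thm-carleman}
For every $C_0>1$ there is $\delta>0$ such that, for all $\tau\ge0$ and all $(\tau,\delta)$-weights $\varphi$,
\[
\norm{e^\varphi w}_\tau\le C_0\norm{\mu_\tau e^\varphi(D_m-z)w},
\qquad\forall w\in H^1_\comp(\varOmega_{1/\delta},\C^N).
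\]
\end{theorem}

We first recall the polar form of $D_0$. On $C^\infty_\comp(\R^n\setminus\{0\},\C^N)$ define
\[
a=\frac{\jj\,\bm\alpha\cdot x}r,\qquad
\p=\p_r+\frac{n-1}{2r},\qquad
K=\sum_{j<l}\alpha^j\alpha^l(x_j\p_{x_l}-x_l\p_{x_j})-\frac{n-1}2.
\]
Then $a^*=-a$, $a^2=-1$ and $a\beta=-\beta a$. The operator $\p$ is skew-symmetric and $K$ is symmetric. Both $a$ and $K$ commute with $\p$ and with functions of $r$. Expanding $(\bm\alpha\cdot x)(\bm\alpha\cdot\bm\nabla)$ gives $aD_0=\p+K/r$, that is,
\[
D_0=-a\p-\frac{aK}r.
\]
Since $D_0$ and $a\p$ are symmetric, so is $aK$. All of this includes the case $n=1$, where $K=0$.

Put $b=\varphi'$ and $Q=z-ba$, so that $Q^*=z+ba$, $Q^*Q=z^2+b^2$ and $Q'=-b'a$. The functions $v=e^\varphi w$ and $g=e^\varphi(D_m-z)w$ are related by
\begin{equation}\label{g}
g=(D_m-Q)v=-a\p v-\frac{aK}rv+m\beta v-Qv.
\end{equation}

\begin{lemma}\label{lem-identity}
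Let $v\in C^\infty_\comp(\R^n\setminus\{0\},\C^N)$ and $Mv=r(2Q\p v+Q'v)$. Then
\begin{equation}\label{identity}
\Re\langle Mv-m\beta v,g\rangle
=\langle v,(k^2+b^2+rbb')v\rangle+2\langle\p v,rb\,\p v\rangle+\Re\langle rb'v,\p v\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric operator $H$ one has $2\Re\langle\p v,Hv\rangle=-\langle v,H'v\rangle$, where $H'=[\p,H]$. We apply this to the symmetric operators
\[
Q^*aK=z\,aK-bK,\qquad rQ^*\beta=r(z\beta+b\,a\beta),\qquad rQ^*Q=r(z^2+b^2).
\]
For the first two, the term in which the derivative falls on $Q^*$ is cancelled by the term $rQ'v$ in $Mv$. For the third, note that $(Q')^*Q=bb'+zb'a$ has hermitian part $bb'$. We obtain
\begin{align*}
\Re\langle Mv,-r^{-1}aKv\rangle&=0,\\
\Re\langle Mv,m\beta v\rangle&=-m\langle v,Q^*\beta v\rangle,\\
\Re\langle Mv,-Qv\rangle&=\langle v,(z^2+b^2+rbb')v\rangle.
\end{align*}
Since $-Q^*a=b-za$ has hermitian part $b$, and $\beta$ anticommutes with $D_0$, we also have
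\begin{align*}
\Re\langle Mv,-a\p v\rangle&=2\langle\p v,rb\,\p v\rangle+\Re\langle rb'v,\p v\rangle,\\
\Re\langle-m\beta v,g\rangle&=-m^2\norm v^2+m\langle v,Q^*\beta v\rangle.
\end{align*}
The sum of these five relations is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-carleman}]
By density we may take $w$ smooth. Let $\delta\le1$ and set
\[
X=\sqrt{k^2+\tau^2}\,\norm v,\qquad G=\norm{\mu_\tau g}.
\]
We write $\mathcal E$ for any quantity of modulus at most $C\delta(X^2+G^2)$, with $C$ depending only on $n,m,z$. Since $k>0$, and $r\ge1/\delta$ on the support of $v$,
\[
\norm v+\norm{Qv}\le CX,\qquad\norm{rg}\le CG,\qquad\norm g\le C\delta G,
\qquad\abs{b^2-\tau^2}+\abs{rbb'}\le C\delta(k^2+\tau^2).
\]
From $\norm{D_mv}^2=\norm{\bm\nabla v}^2+m^2\norm v^2$ and \eqref{g} we get
\begin{equation}\label{grad}
\norm{\bm\nabla v}^2=\norm{Qv+g}^2-m^2\norm v^2=X^2+\mathcal E.
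\end{equation}
As $\norm{\p v}\le\norm{\bm\nabla v}+n\delta\norm v$, it follows that $\norm{\p v}^2\le X^2+\mathcal E$.

In \eqref{identity}, the terms containing $\beta$, $Q'$ or $b'$ are of the form $\mathcal E$. The remaining terms and the Cauchy--Schwarz inequality give
\begin{align*}
X^2+2\norm{\sqrt{rb}\,\p v}^2
&=2\Re\langle r(z-ba)\p v,g\rangle+\mathcal E\\
&\le\tfrac12\norm{\p v}^2+2z^2\norm{rg}^2+2\norm{\sqrt{rb}\,\p v}^2+\tfrac12\norm{\sqrt{rb}\,g}^2+\mathcal E\\
&\le\tfrac12X^2+\tfrac12G^2+2\norm{\sqrt{rb}\,\p v}^2+\mathcal E.
\end{align*}
Thus $X^2\le G^2+\mathcal E$. Together with \eqref{grad}, this yields $\norm v_\tau^2\le(1+C\delta)G^2$ for small $\delta$.
\end{proof}

\section{Exponential decay and absence of eigenstates}\label{sect-absence}

\subsection{Proof of Theorem~\ref{thm-main}}

In both parts, an eigenfunction $u$ satisfies
\[
(D_m+V-Z)u=0,
\]
where $Z=\lambda+\omega$ or $Z=\omega\mp\jj\lambda J$. The matrix $Z$ is hermitian and commutes with the Dirac matrices, and its eigenvalues satisfy $\Lambda_-\le\abs z\le\Lambda_+$. Choose $C_0\in(1,1/\theta)$. Applying Theorem~\ref{thm-carleman} in each eigenspace of $Z$ and adding the squares, we find $\delta>0$ for which its conclusion holds with $Z$ in place of $z$. We may assume that $R\ge1/\delta$ in \eqref{small}. Since $C_0\theta<1$, the potential can be absorbed:
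\begin{equation}\label{carleman-v}
\norm{e^\varphi w}_\tau\le C_1\norm{\mu_\tau e^\varphi(D_m+V-Z)w},
\qquad C_1=\frac{C_0}{1-C_0\theta},
\end{equation}
for all $\tau\ge0$, all $(\tau,\delta)$-weights $\varphi$, and all $w\in H^1_\comp(\varOmega_R,\C^N)$.

\medskip\noindent\textbf{Step 1.}
Let $\varphi$ be a $(\tau,\delta)$-weight with $\varphi(3R)=0$ and $e^\varphi u\in L^2$. We claim that
\begin{equation}\label{uniform}
\norm{e^\varphi u}_{L^2(\varOmega_{3R})}\le C_2\norm u,
\end{equation}
with $C_2$ independent of $\tau$ and $\varphi$. For $j>3R$, let $\chi_j(r)$ equal $1$ on $[3R,j]$, vanish outside $[2R,2j]$, and be linear on the two remaining intervals. Take $w=\chi_ju$ in \eqref{carleman-v}; then $\abs{(D_m+V-Z)w}=\abs{\chi_j'}\abs u$. On $[j,2j]$ the factor $\mu_\tau\abs{\chi_j'}$ is bounded uniformly in $j$, so the contribution of this shell tends to zero as $j\to\infty$. On $[2R,3R]$ we have $e^\varphi\le1$. Therefore
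\[
\sqrt{k^2+\tau^2}\,\norm{e^\varphi u}_{L^2(\varOmega_{3R})}\le C_1R^{-1}\mu_\tau(3R)\norm u.
\]
This gives \eqref{uniform}, because $\mu_\tau(3R)/\sqrt{k^2+\tau^2}$ is bounded for $\tau\ge0$.

\medskip\noindent\textbf{Step 2.}
Suppose that $e^{\tau r}u\in L^2$, as is the case for $\tau=0$. For $\epsilon>0$, the function
\[
\varphi_\epsilon(r)=\int_{3R}^r(\tau+\delta e^{-\epsilon t})\,dt
\]
is a $(\tau,\delta)$-weight, and $\varphi_\epsilon-\tau r$ is bounded. Hence \eqref{uniform} applies. Letting $\epsilon\to0$, we obtain by monotone convergence
\begin{equation}\label{step}
\norm{e^{(\tau+\delta)(r-3R)}u}_{L^2(\varOmega_{3R})}\le C_2\norm u.
\end{equation}
In particular $e^{(\tau+\delta)r}u\in L^2$. By induction, \eqref{step} holds for $\tau=0,\delta,2\delta,\dots$, always with the same $C_2$. This forces $u=0$ in $\varOmega_{3R}$.

\medskip\noindent\textbf{Step 3.}
Now $u$ has compact support, and $\abs{D_0u}\le W\abs u$ with $W=\abs V+m+\Lambda_+$. If $W$ is locally bounded, a standard convex weight finishes the proof. Write
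\begin{equation}\label{cartesian}
\jj\alpha^1D_0=\p_{x_1}+T,\qquad T=\sum_{j\ge2}\alpha^1\alpha^j\p_{x_j}.
\end{equation}
The operator $T$ is symmetric and commutes with $x_1$ and $\p_{x_1}$. For $v=e^{tx_1^2/2}u$,
\[
\norm{Wv}^2\ge\norm{\p_{x_1}v+(T-tx_1)v}^2
\ge2\Re\langle\p_{x_1}v,(T-tx_1)v\rangle=t\norm v^2.
\]
Taking $t$ large gives $u=0$. For general $W\in L^n_\loc$, the same conclusion is Lemma~\ref{lem-ucp}.
\qed

\subsection{Sharpness of the assumptions}

The next example shows that the constant in Lemma~\ref{lem-suff}\,(2) cannot be increased when $n=1$ and $\Lambda_+=\Lambda_-$.

\begin{proposition}\label{prop-sharp}
Let $n=1$, $z>m$, $k=\sqrt{z^2-m^2}$ and $s>1/2$. There is a smooth bounded matrix potential $V$ such that $z\in\sigp(D_m+V)$ and $\abs x\abs{V(x)}\to sk/z$ as $\abs x\to\infty$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha^1$ and $h=k\alpha+m\beta$. Choose a unit vector $\bm e_0$ with $h\bm e_0=z\bm e_0$, and put $\bm e_1=-\frac{\jj}{2z}(\alpha-k/z)\bm e_0$. From $h\alpha+\alpha h=2k$ we get $h\bm e_1=-z\bm e_1$, so $\bm e_1\perp\bm e_0$. With $p=\langle x\rangle^{-s}$, the function $u=e^{\jj kx}(p\bm e_0+p'\bm e_1)$ belongs to $H^1$ and has no zeros. Moreover,
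\[
F:=(D_m-z)u=-\jj e^{\jj kx}\Big(\frac kz\,p'\bm e_0+p''\alpha\bm e_1\Big).
\]
Take $V=-Fu^*/\abs u^2$. Then $Vu=-F$ and $\abs V=\abs F/\abs u$.
\end{proof}

\begin{remark}\label{rem-false}
Take $s=1$, $k=1/8$, $\omega=0$, $\lambda=z$ and $J=\jj$. For large $r$ and all $\tau\ge1$,
\[
(1+16z^2r^2+8r\tau)\abs V^2=\tfrac14+o(1)(1+\tau)\le\tfrac12\tau^2.
\]
So the printed hypotheses of both parts of \cite[Theorem 2.10]{BC16} hold, although $\lambda\in\sigp(L)$ and $\jj\lambda\in\sigp(JL)$. Next take $s=1$, $\omega=m$, $\lambda=m/8$ and $z=\lambda+\omega$. Then $16\lambda^2r^2\abs V^2\to16k^2/81$. Hence, with $\lambda^2$ in the weight, the first part fails even if its hypothesis is imposed for all $\tau\ge0$.
\end{remark}

\section{Bifurcations of eigenvalues from the essential spectrum}\label{sect-b}

The two proofs of Theorem~\ref{thm-b} below are shortened versions of arguments in \cite[Section 5]{BC16}. We write $V_j=V(\omega_j)$ and $z_j^\pm=\omega_j\mp\jj\lambda_j$ for $j\ge0$. For $j\ge1$, $\zeta_j$ is an eigenfunction for $\lambda_j$ with $\norm{\zeta_j}=1$.

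\subsection{Between the embedded thresholds}

\begin{proof}[Proof of Theorem~\ref{thm-b}\,(1)]
The number $\langle\zeta_j,L(\omega_j)\zeta_j\rangle=-\jj\lambda_j(\norm{\zeta_j^+}^2-\norm{\zeta_j^-}^2)$ is real, while $\Re\lambda_j\ne0$. Hence $\norm{\zeta_j^\pm}^2=1/2$. By \eqref{split}, the $\zeta_j$ are bounded in $H^1$, and a subsequence converges weakly to a solution $\zeta$ of $JL(\omega_0)\zeta=\lambda_0\zeta$.

Suppose that $\zeta=0$. Then $V_j\zeta_j\to0$ in $L^2$ along this subsequence, by \eqref{v-conv} and Rellich's theorem. The assumptions on $\lambda_0$ say that $\big|\abs{\lambda_0}-\abs{\omega_0}\big|<m$, so one of the points $z_0^\pm$ lies in the gap $(-m,m)$ of $D_m$. For that sign \eqref{split} gives $\zeta_j^\pm\to0$ in $L^2$, a contradiction.
\end{proof}

\subsection{Beyond the embedded thresholds}

We use the limiting absorption principle of Agmon \cite[Theorem 4.1; Appendix A, Remark 2]{Agm75}. For $s>1/2$ and $l=0,1$, the operator $(-\Delta-E)^{-1}:L^2_s\to H^l_{-s}$ extends continuously in norm to $E\in(0,\infty)$ from either half-plane. Its norm is at most $C_{s,c}\abs E^{(l-1)/2}$ for $\abs E\ge c>0$. Here $H^l_{-s}=\langle r\rangle^sH^l$. Since $(D_m-z)^{-1}=(D_m+z)(-\Delta+m^2-z^2)^{-1}$, the operator $(D_m-z)^{-1}:L^2_s\to L^2_{-s}$ has norm limits on $\R\setminus[-m,m]$ from either half-plane, and
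\begin{equation}\label{lap}
\norm{(D_m-z)^{-1}}_{L^2_s\to L^2_{-s}}\le C_{s,c,m},
\qquad z\notin\R,\quad\abs{z^2-m^2}\ge c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-b}\,(2)]
Pass to a subsequence on which $\Re\lambda_j$ has constant sign. The operators
\[
A_j=\sum_\pm(D_m-z_j^\pm)^{-1}\Pi^\pm V_j=(D_m-\omega_j+\lambda_jJ)^{-1}V_j
\]
are compact on $L^2_{-s}$, because $L^2_s$ embeds compactly in $H^{-1}$. They converge in norm to the corresponding boundary value $A_0$, which is therefore compact. By \eqref{split}, none of the operators $1+A_j$ is invertible. Hence $1+A_0$ is not invertible, and it has a nontrivial kernel by the Fredholm alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
We construct the eigenfunction first and read off the potential. On $\C^2\oplus\C^2$ take $\alpha^1=\sigma_1\oplus\sigma_1$, $\beta=\sigma_3\oplus\sigma_3$ and $J=\jj\oplus(-\jj)$, where $\sigma_1,\sigma_3$ are the Pauli matrices. For $\omega$ near $\omega_0$, put $t=\abs{\omega-\omega_0}$ and $\lambda=\jj\Lambda+t$, so that $z^\pm=\omega\pm\Lambda\mp\jj t$. Let $k_\pm=\sqrt{(z^\pm)^2-m^2}$, with $\Re k_\pm>0$. The functions
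\[
\psi_\pm(x)=e^{\mp\jj k_\pm x}\begin{bmatrix}z^\pm+m\\ \mp k_\pm\end{bmatrix}
\]
solve $(-\jj\sigma_1\p_x+m\sigma_3-z^\pm)\psi_\pm=0$. For $t>0$ we have $\Im k_\pm<0$, so $\psi_\pm$ decays exponentially as $x\to\pm\infty$.

Consider the currents $I_\pm=\psi_\pm^*\sigma_1\psi_\pm$. At $\omega=\omega_0$ they equal $\mp2k_\pm(z^\pm+m)$. Both are negative, since $z^+>m$ and $z^-<-m$. They remain negative on $[-1,1]$ for $\omega$ near $\omega_0$. With $\rho(x)=(1-x^2)^3$, define on $[-1,1]$
\[
\chi_+(x)=\Big(\int_{-1}^x\frac\rho{\abs{I_+}}\Big)^{1/2},\qquad
\chi_-(x)=\Big(\int_x^1\frac\rho{\abs{I_-}}\Big)^{1/2},
\]
and extend these functions to $\R$ by their values at the endpoints. On $[-1,1]$, the function $\chi_\pm$ is $(1\pm x)^2$ times a smooth positive function of $x$. Thus $\chi_\pm\in C^1(\R)$, and $\chi_\pm,\chi_\pm'$ are continuous in $(x,\omega)$.

The spinor $\zeta=(\chi_+\psi_+,\chi_-\psi_-)$ has no zeros, and it belongs to $H^1$ when $t>0$. The function
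\[
F=(D_m-\omega+\lambda J)\zeta=-\jj\,(\chi_+'\sigma_1\psi_+,\ \chi_-'\sigma_1\psi_-)
\]
vanishes for $\abs x\ge1$, while for $\abs x<1$
\[
\zeta^*F=-\tfrac\jj2\big((\chi_+^2)'I_++(\chi_-^2)'I_-\big)=-\tfrac\jj2(-\rho+\rho)=0.
\]
Consequently the hermitian matrix
\[
V=-\frac{F\zeta^*+\zeta F^*}{\abs\zeta^2}
\]
satisfies $V\zeta=-F$, which means that $JL(\omega)\zeta=\lambda\zeta$. It is continuous in $(x,\omega)$ and vanishes for $\abs x\ge1$; we extend it continuously to the remaining values of $\omega$. Finally, $\jj\Lambda\notin\sigp(JL(\omega_0))$ by Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
Since $\Im z^\pm=\mp\Re\lambda$, the two energies in \eqref{split} reach the real axis from opposite sides. The proof of \cite[Lemma 5.9]{BC16} takes both boundary values from the same side, and concludes that a sum of two nonnegative fluxes vanishes. With opposite sides it is their difference that vanishes, and in the example both fluxes are nonzero. The example is modelled on the birth of eigenvalues from the continuous spectrum of the focusing Zakharov--Shabat system \cite{SY74}.
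\end{remark}

\section{Bifurcations from the spectrum of the free Dirac operator}\label{sect-vb}

\begin{proof}[Proof of Theorem~\ref{thm-vb}]
By \eqref{lap}, for nonreal $z$ with $\abs{z^2-m^2}\ge c$ we have
\[
\norm u_{L^2_{-s}}\le C\norm{(D_m-z)u}_{L^2_s},\qquad\forall u\in H^1(\R^n,\C^N).
\]
This extends to real $z$. Indeed, $D_m$ has no eigenvalues, so $(D_m-z-\jj t)^{-1}(D_m-z)u\to u$ in $L^2$ as $t\to0$.

Suppose that a subsequence of $(\lambda_j)$ stays away from $\{0,\pm2m\jj\}$. Then, for large $j$, both $z_j^+$ and $z_j^-$ stay away from $\{m,-m\}$. For an eigenfunction $\zeta_j$, \eqref{split} gives
\[
\norm{\zeta_j}_{L^2_{-s}}\le C\norm{V(\omega_j)\zeta_j}_{L^2_s}
\le C\norm{\langle r\rangle^{2s}V(\omega_j)}_{L^\infty}\norm{\zeta_j}_{L^2_{-s}},
\]
which is impossible for large $j$.
\end{proof}

\appendix

\section{Appendix: Unique continuation for singular potentials}\label{sect-ucp}

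This appendix is needed only when $V$ is not locally bounded. The lemma below is known. For $n\ge3$ it is due to Wolff \cite[Theorem 2]{Wol92} in the case of $d+d^*$, and it is stated for Dirac operators in \cite[Section 2.2]{Suw21}; for $n=2$, see \cite{PZ22}. We follow Wolff's method, which is short for compactly supported solutions.\footnote{We do not rely on \cite[Theorem A.4]{BC16}. Its proof goes through the bound $\norm{e^{-\tau\nu}D_0(e^{\tau\nu}v)}\ge c\norm{D_0v}$, for a radial weight $\nu$ and for all $\tau$ above a threshold depending on $v$ only through its support. For $n\ge2$ such a bound fails, because the symbol $\bm\alpha\cdot(\xi-\jj\tau\bm\nabla\nu)$ is singular when $\xi\perp\bm\nabla\nu$ and $\abs\xi=\tau\abs{\bm\nabla\nu}$.}

\begin{lemma}\label{lem-ucp}
If $W\in L^n_\loc(\R^n)$, $u\in H^1_\comp(\R^n,\C^N)$ and $\abs{D_0u}\le W\abs u$ almost everywhere, then $u=0$.
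\end{lemma}

For $n\ge3$ we use two published results.
\begin{itemize}
\item
\emph{The Stein--Tomas inequality} \cite[Chapter IX]{Ste93}: $\norm{\hat h}_{L^2(\mathbb S^{n-2})}\le C\norm h_{L^p(\R^{n-1})}$ for $p=2n/(n+2)$.
\item
\emph{Wolff's lemma on measures} \cite[Lemma 1]{Wol92}, also recalled in \cite[Lemma 2.1]{CET24}. Let $\nu$ be a finite positive measure on $\R^n$ with compact support, and let $B$ be a closed ball. There are points $y_j\in B$ and disjoint convex sets $E_j$ such that $E_j$ carries at least half of the mass of $e^{y_j\cdot x}d\nu$, and $\sum_j\abs{E_j}^{-1}\ge c_n\abs B$ with $c_n>0$.
\end{itemize}

\begin{proof}
For $n=1$ this is Gronwall's inequality. Let $n\ge2$ and suppose that $u\ne0$, so that $D_0u\ne0$. Put $p=4/3$ if $n=2$, and $p=2n/(n+2)$ if $n\ge3$. For $\ell\in\R^n$ let $u_\ell=e^{\ell\cdot x}u$ and $g_\ell=e^{\ell\cdot x}D_0u$. The constants $C$ below depend only on $n$ and $N$.

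Let $S$ be the convex hull of $\supp D_0u$, and let $U$ be the $\epsilon$-neighborhood of its boundary. That boundary has measure zero, so $\norm W_{L^n(U)}$ is as small as we wish for small $\epsilon$. The maximum of $\ell\cdot x$ over $S$ is attained at some $y\in\supp D_0u$. We have $\ell\cdot(x-y)\le-\epsilon\abs\ell$ on $S\setminus U$, and $\ell\cdot(x-y)\ge-\epsilon\abs\ell/2$ on the ball $\abs{x-y}<\epsilon/2$. By compactness, the integral of $\abs{D_0u}^p$ over this ball has a positive lower bound independent of $y$. Hence, for large $\abs\ell$, the set $U$ carries at least three quarters of $\int\abs{g_\ell}^p$. If a set $E$ carries at least half of this integral, then
\begin{equation}\label{concentration}
0<\norm{g_\ell}_{L^p}\le4\norm{g_\ell}_{L^p(E\cap U)}\le4\norm{Wu_\ell}_{L^p(E\cap U)}.
\end{equation}

Let $n=2$. On the eigenspaces of $\alpha^1\alpha^2$, the operator \eqref{cartesian} is $\p_{x_1}\pm\jj\p_{x_2}$. It commutes with multiplication by $e^{(\ell_1\mp\jj\ell_2)(x_1\pm\jj x_2)}$, whose modulus is $e^{\ell\cdot x}$. The Cauchy--Pompeiu formula gives $\abs{u_\ell}\le C\abs x^{-1}*\abs{g_\ell}$, so $\norm{u_\ell}_{L^4}\le C\norm{g_\ell}_{L^{4/3}}$ by the Hardy--Littlewood--Sobolev inequality. Now \eqref{concentration} with $E=\R^2$ yields $1\le C\norm W_{L^2(U)}$, which is false for small $\epsilon$.

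Let $n\ge3$. We claim that, for every measurable set $E$ and every $\ell\ne0$,
\begin{equation}\label{local}
\norm{u_\ell}_{L^2(E)}\le C\big(1+\abs\ell\,\abs E^{1/n}\big)\norm{g_\ell}_{L^p}.
\end{equation}
After a rotation and a dilation we may take $\ell=(1,0,\dots,0)$. Write $\xi=(\xi_1,\xi')$. The symbol of $T$ in \eqref{cartesian} is hermitian with square $\abs{\xi'}^2$. Therefore
\[
\abs{\hat g_\ell}\ge d\,\abs{\hat u_\ell},\qquad
d(\xi)=\big(\xi_1^2+(\abs{\xi'}-1)^2\big)^{1/2}.
\]
Let $P_0$ be the Fourier projection onto $\{d>1/2\}$, and $P_j$ the one onto $\{2^{-j-1}<d\le2^{-j}\}$ for $j\ge1$. By the Sobolev embedding, $\norm{P_0u_\ell}\le C\norm{g_\ell}_{H^{-1}}\le C\norm{g_\ell}_{L^p}$. For $j\ge1$,
\[
\norm{P_j}_{L^p\to L^2}=\norm{P_j}_{L^2\to L^{p'}}\le C2^{-j/2}2^{-j/n}.
\]
The first factor comes from the Stein--Tomas inequality, integrated over the radii $\big|\abs{\xi'}-1\big|\le2^{-j}$. The second comes from H\"older's inequality on $\abs{\xi_1}\le2^{-j}$ and the Hausdorff--Young inequality in $x_1$ for functions with values in a Hilbert space. Since $\norm{P_ju_\ell}\le2^{j+1}\norm{P_jg_\ell}$, we get $\norm{P_ju_\ell}_{L^{p'}}\le C2^{-2j/n}\norm{g_\ell}_{L^p}$. Summing over $j\ge1$ and using $1/2=1/p'+1/n$ proves \eqref{local}.

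Apply Wolff's lemma to $d\nu=\abs{D_0u}^p\,dx$ and to a ball of large radius $t$ centered at distance $2t$ from the origin. For $\ell=y_j/p$, the bounds \eqref{concentration} and \eqref{local} give
\[
1\le C\norm W_{L^n(E_j\cap U)}\big(1+t\abs{E_j}^{1/n}\big).
\]
For small $\epsilon$ we have $C\norm W_{L^n(U)}\le1/2$, and then $t^{-n}\abs{E_j}^{-1}\le C\norm W^n_{L^n(E_j\cap U)}$. Summing over the disjoint sets $E_j$ yields $1\le C\norm W^n_{L^n(U)}$, which is again false for small $\epsilon$.
\end{proof}

\end{document}
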